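\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\cost}{\textnormal{cost}}
\newcommand{\opt}{\textnormal{opt}}

\begin{document}

\title{On universal Steiner trees in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every rooted planar graph with $n$ vertices and positive edge lengths we find a spanning tree with two properties.
Its paths to the root are shortest paths up to an absolute constant factor.
Moreover, for every set of terminals, the subtree joining them to the root is at most $O(\log n\,(\log\log n)^3)$ times as long as an optimal Steiner tree.
The best previous bound was $O(\log^7 n)$, and a factor $\Omega(\log n)$ is unavoidable.
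The result extends to graphs of bounded genus or bounded tree-width, and to all concave costs at once.
\end{abstract}

\section{Introduction}

Jia, Lin, Noubir, Rajaraman and Sundaram~\cite{JLNRS} asked how well a single tree can solve all Steiner tree problems of a network.
The tree is fixed in advance, and a set of terminals is served by the subtree that joins it to the root.
The worst ratio between the length of this subtree and the optimum is the \emph{stretch} of the tree.
A tree of small stretch is known as a \emph{universal Steiner tree}.
The problem has been studied in two forms.

In the first form, the tree may join any two vertices by an edge whose length is their distance.
Then stretch $O(\log^2n)$ is always possible, by a theorem of Gupta, Hajiaghayi and R\"acke~\cite{GHR}.
For the metric of a planar graph, the sparse covers of Busch, LaFortune and Tirthapura~\cite{BLT} give $O(\log n)$.

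In the second form, which is the one considered here, the tree has to lie inside the graph.
Busch, Dutta, Radhakrishnan, Rajaraman and Srinivasagopalan~\cite{Split} obtained stretch $O(\log^{18}n)$ for planar graphs and other graphs with an excluded minor.
Busch, Chen, Filtser, Hathcock, Hershkowitz and Rajaraman~\cite{OneTree} obtained $O(\log^7n)$ for all graphs, and $O(\log n)$ for graphs of bounded doubling dimension or bounded path-width.
To our knowledge, $O(\log^7n)$ has remained the best bound for planar graphs and for graphs of bounded tree-width.
The lower bound for both classes is $\Omega(\log n)$, see~\cite{IW,JLNRS}.
The upper bounds of~\cite{Split,OneTree} rest on hierarchies of sparse partitions into connected parts, and already in trees such partitions need nearly logarithmic parameters~\cite{Filtser}.

\medskip

We avoid these partitions and show that the correct exponent of $\log n$ is~$1$.
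Every rooted planar graph on $n$ vertices contains a spanning tree such that
\begin{enumerate}[$\bullet$]
\item every path to the root is at most a constant times as long as a shortest path, and
\item the stretch is $O(\log n\,(\log\log n)^3)$.
\end{enumerate}
The tree can be found in polynomial time.
For graphs of Euler genus $g$ or tree-width $t$ the stretch grows by a factor $O(g+1)$ or $O(t)$, respectively (Theorem~\ref{thm_classes}).
The same tree achieves the same ratio for routing arbitrary integer demands to the root under every concave cost function (Theorem~\ref{thm_main}).
This more general problem was treated in~\cite{GHR} with paths that need not form a tree, and in~\cite{SBI} with spanning trees of doubling graphs.
We do not remove the factor $(\log\log n)^3$, and we do not treat arbitrary excluded minors.

\medskip

The plan of the construction comes from Hamann's work on hyperbolic spaces~\cite{Hamann}.
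He grows a rooted tree inside the space by attaching geodesics to it in rounds.
Only boundedly many attachments of a round affect any one place.
From this he deduces that the rays from the root are quasi-geodetic and that only boundedly many of them approach any boundary point.
A universal Steiner tree needs analogous properties: it must not make long detours, and nearby terminals must not use many different long branches.

Hamann controls the attachments through the doubling property, which planar graphs lack.
We use the separators of Lipton and Tarjan~\cite{LT} and Thorup~\cite{Thorup} instead.
To make new paths join old ones early, we raise the weights of the unused edges after every round.
Favouring previously chosen paths is a device also used by Abraham and Neiman~\cite{AN}, and our weights are comparable to a power of the distance to the current tree, like the densities of Gehring and Martio~\cite{GM}.
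The new ingredient is the rule for raising them: at each place, the increase depends on how many earlier rounds took place nearby at a comparable scale.

\medskip

In the final section we include a short proof of the known lower bound.

\section{Universal Steiner trees}\label{sec_def}

In this section we fix our notation.
Graphs are finite and connected, have a root~$r$, and every edge $e$ has a length $\ell(e)>0$.
The length of a subgraph is the sum of the lengths of its edges, and $d$ is the resulting distance.
We regard edges as intervals, so that $d$ is also defined for their inner points.
For an edge $e=yy'$ and a non-empty vertex set $A$ let
\[d^+(e,A):=\ell(e)+\min\{d(y,A),d(y',A)\}.\]
For either end $y$ of $e$ we have
\begin{equation}\label{eq_dplus}
d(y,A)\le d^+(e,A)\le d(y,A)+\ell(e).
\end{equation}

Let $T$ be a subtree of $G$ that contains~$r$.
The \emph{root path} of a vertex is its path to $r$ in~$T$.
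The \emph{child} of an edge of $T$ is its end further from~$r$.
If $T$ is spanning and $r\in S\sub V(G)$, then $T[S]$ is the union of the root paths of the vertices in~$S$, and $\opt(S)$ is the least length of a connected subgraph of $G$ containing~$S$.
The \emph{stretch} of $T$ is the maximum of $\ell(T[S])/\opt(S)$ over all such $S\ne\{r\}$.

More generally, let $v_1,\dots,v_N$ be vertices, not necessarily distinct, called \emph{terminals}.
A \emph{routing} is a family $\mathcal R=(R_a)_{a\le N}$ in which $R_a$ is a path from $v_a$ to~$r$.
For a concave non-decreasing function $f\colon[0,\infty)\to[0,\infty)$ with $f(0)=0$ let
\[\cost_f(\mathcal R):=\sum_{e}\ell(e)\,f\bigl(|\{a\mid e\in R_a\}|\bigr).\]
For $f(t)=\min\{t,1\}$ this is the length of the union of the paths.

Logarithms have base~$2$.
We write $A\lesssim B$ or $B\gtrsim A$ if $A\le CB$ for an absolute constant~$C$.

\section{Separators made of root paths}\label{sec_sep}

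We need only one property of planar graphs.
Call $G$ \emph{$k$-separable} if for every spanning tree $T'$ of $G$ and every $W\sub V(G)$ there are at most $k$ root paths of $T'$ whose deletion leaves only components with at most $|W|/2$ vertices of~$W$.

In a graph of tree-width at most $t$, such a separation of $W$ can be achieved by deleting at most $t+1$ vertices~\cite{RS}.
Taking their root paths gives the following.

\begin{prop}\label{prop_tw}
Graphs of tree-width at most $t$ are $(t+1)$-separable.\qed
\end{prop}

The next proposition is known as well: see~\cite{LT,Thorup} for planar graphs and~\cite{Eppstein,DMW} for other surfaces.
We give the proof because we need it for arbitrary spanning trees.

\begin{prop}\label{prop_genus}
Graphs of Euler genus at most $g$ are $(2g+3)$-separable.
\end{prop}

\begin{proof}
Take a cellular embedding in a surface of Euler genus at most~$g$.
Add edges, allowing loops and parallel edges, until every face has at most three sides.
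The duals of the edges outside $T'$ connect all faces, so they contain a spanning tree $T^*$ of the dual graph.
By Euler's formula, at most $g$ edges are \emph{left over}, that is, neither in $T'$ nor dual to an edge of~$T^*$.
Assign each vertex of $W$ to an incident face.
Choose a face $F$ such that at most $|W|/2$ vertices are assigned to each component of $T^*-F$.
Let $X$ be the union of the root paths of the vertices of $F$ and of the ends of the left-over edges.

Let $K$ be a component of $T^*-F$.
The edges that have a face of $K$ on exactly one side form a subgraph with even degrees.
This subgraph is the sum modulo~$2$ of the fundamental cycles of its edges outside~$T'$.
Each of these edges lies on $F$ or is left over, so all ends of edges of the subgraph lie in~$X$.
Hence all faces at a vertex outside $X$ belong to the same component of $T^*-F$.
Adjacent vertices share a face, so the same is true for all faces at the vertices of a component of $G-X$.
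\end{proof}

\section{Construction of the spanning tree}\label{sec_con}

Throughout Sections~\ref{sec_con} and~\ref{sec_len}, let $G$ be a $k$-separable graph with $n\ge8$ vertices.
Put
\[L:=\lfloor\log n\rfloor+1,\qquad p:=\frac1{\log L},\qquad \alpha:=p^2 .\]
Then $p\le\frac12$, $\alpha\le\frac14$ and $L^\alpha\le L^p=2$.

We construct trees $\{r\}=T_0\sub T_1\sub\dots\sub T_L$ in $G$ and weights $w_0,\dots,w_{L-1}$ on $E(G)$ with values in $(0,\infty]$.
The symbol $d$ always refers to the original lengths in the whole graph.

A \emph{domain of step $j$}, where $1\le j\le L$, is a component $D$ of $G-V(T_{j-1})$.
For every $1\le i\le j$ it lies in a unique domain $D_i$ of step~$i$.
The \emph{history} of $D$ is the sequence
\[P_0:=\{r\},\qquad P_i:=V(D_i)\cap V(T_i)\quad(1\le i\le j).\]
So $P_i$ is the set of vertices that step $i$ adds to the tree inside~$D_i$.
A vertex of $D$, or an edge with an end in $D$, has the same history as~$D$.
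This is unambiguous, since no edge joins two domains of the same step.

An edge is \emph{free at time $j$} if it has an end outside~$T_j$.
Such an edge $e$ has a history $P_0,\dots,P_j$, and we set
\[Z_j(e):=\sum_{i=0}^{j}d^+(e,P_i)^{-p}.\]
The trees and weights will satisfy the following assertions.
\begin{enumerate}[(a)]
\item\label{it_spt} For $j\ge1$, every root path of $T_j$ is a path of least $w_{j-1}$-weight between its ends.
\item\label{it_sep} Let $D$ be a domain of step~$j$. The edges of $T_j$ with child in $D$ lie on at most $k$ root paths of $T_j$ that start in~$D$. Every component of $D-V(T_j)$ has at most $|V(D)|/2$ vertices.
\item\label{it_frozen} If $e\in T_j$, then $w_j(e)=w_{j-1}(e)$. If $e$ is neither in $T_j$ nor free at time $j$, then $w_j(e)=\infty$.
\item\label{it_free} If $e$ is free at time $j$, then
\[4^{j/L}\,Z_j(e)^p\le \frac{w_j(e)}{\ell(e)}\le 4^{(j+1/2)/L}\,Z_j(e)^p .\]
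\end{enumerate}
The slack in (\ref{it_free}) only serves to allow rounding.
By (\ref{it_sep}), the sets in a history are non-empty, so $Z_j(e)$ is finite and positive.
Assertions (\ref{it_frozen}) and (\ref{it_free}) imply $w_j\ge w_{j-1}$.

To start, choose $w_0$ according to (\ref{it_free}).
Now let $1\le j\le L$ and suppose that $T_{j-1}$ and $w_{j-1}$ have been constructed.
The edges of finite weight connect~$G$.
The root paths of $T_{j-1}$ have least $w_{j-1}$-weight: for $j\ge 2$ they had least $w_{j-2}$-weight, their own weights did not change, and no weight decreased.
So $T_{j-1}$ extends to a spanning tree $T'$ all of whose root paths have least $w_{j-1}$-weight.

For every domain $D$ of step $j$, apply $k$-separability to $T'$ and $W=V(D)$, and keep those of the resulting root paths that start in~$D$.
A root path of $T'$ stays in $T_{j-1}$ once it has reached it, so the other paths miss~$D$.
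Let $T_j$ be the union of $T_{j-1}$ and all paths that were kept.
Then (\ref{it_spt}) and (\ref{it_sep}) hold.
If $j<L$, choose $w_j$ according to (\ref{it_frozen}) and (\ref{it_free}).

\medskip

Since $2^L>n$, the tree $T:=T_L$ is spanning by (\ref{it_sep}).
The \emph{level} of a vertex is the least $j$ such that $T_j$ contains it, and the \emph{level} of an edge of $T$ is that of its child.
Levels do not increase along a root path.
Put $w:=w_{L-1}$.
An edge $e$ of level $j$ is free at time $j-1$ and has weight $w(e)=w_{j-1}(e)$.

Let $\varphi_j(v)$ be the least $w_j$-weight of a path from $v$ to~$r$, and let $\varphi:=\varphi_{L-1}$.
It is convenient to let $w_{-1}$, $Z_{-1}$ and $\varphi_{-1}$ be zero.
The functions $\varphi_j$ do not decrease with~$j$.
By (\ref{it_spt}) and (\ref{it_frozen}),
\begin{equation}\label{eq_frozen}
\varphi_{j-1}(z)=\varphi_j(z)=\dots=\varphi(z)\qquad\text{for all }z\in V(T_j),
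\end{equation}
and this value is the $w$-weight of the root path of~$z$.
We record two further properties of the weights.

\begin{clm}\label{clm_size}
If $v$ is a vertex outside $T_j$ with history $P_0,\dots,P_j$, then $d(v,T_j)=\min_{i\le j}d(v,P_i)$.
If $e$ is free at time $j$, then
\[d^+(e,T_j)^{-\alpha}\le \frac{w_j(e)}{\ell(e)}\le 8\,d^+(e,T_j)^{-\alpha}.\]
\end{clm}

\begin{proof}
Let $y$ be $v$, or an end of $e$ closest to~$T_j$.
Let $z$ be a vertex of $T_j$ closest to~$y$, and let $i$ be its level.
A shortest $y$--$z$ path meets $T_j$ only in~$z$.
If $i\ge1$, it therefore avoids $T_{i-1}$, so $y$ and $z$ lie in the same domain of step~$i$.
Thus $z\in P_i$, and this is also true for $i=0$.
As all sets of the history lie in $T_j$, we obtain the first statement and also $d^+(e,T_j)=\min_{i\le j}d^+(e,P_i)$.
Hence
\[d^+(e,T_j)^{-p}\le Z_j(e)\le L\,d^+(e,T_j)^{-p}.\]
Now use (\ref{it_free}) and $L^p=2$.
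\end{proof}

\begin{clm}\label{clm_growth}
If $e\in T$ has level $j$ and $0\le s<j$, then
\[w(e)-w_{s-1}(e)\ge w(e)\max\Bigl\{\frac1{2L},\ p\,\frac{Z_{j-1}(e)-Z_{s-1}(e)}{Z_{j-1}(e)}\Bigr\}.\]
\end{clm}

\begin{proof}
Let $u:=Z_{s-1}(e)/Z_{j-1}(e)\in[0,1]$.
By (\ref{it_free}) we have $w_{s-1}(e)\le 2^{-1/L}u^p\,w_{j-1}(e)$.
The claim follows from $2^{-1/L}\le1-\frac1{2L}$ and $u^p\le1-p(1-u)$.
\end{proof}

\section{The length of the branches}\label{sec_len}

In this section we bound how far a root path runs before it joins an older part of the tree.
The weights become large near the tree, and many rounds may raise the weight of the same edge.
Nevertheless, the functions $\varphi_j$ satisfy a uniform H\"older estimate.

\begin{lem}\label{lem_holder}
For all $j\le L-1$ and all vertices $x,y$ we have
\[|\varphi_j(x)-\varphi_j(y)|\le 64\,d(x,y)^{1-\alpha}.\]
\end{lem}

\begin{proof}
Fix $h>0$ and put $\kappa:=8h^{-\alpha}$.
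We show by induction on $j\ge -1$ that for all $x,y$
\begin{equation}\label{eq_ind}
\varphi_j(x)\le\varphi_j(y)+\kappa\, d(x,y)+3(j+1)\kappa h .
\end{equation}
This is trivial for $j=-1$, so let $j\ge0$.
Consider a shortest $x$--$y$ path with respect to~$\ell$.
If an edge $e$ has an end at distance more than $h$ from $T_j$, then it is free at time $j$, and $w_j(e)\le\kappa\ell(e)$ by \eqref{eq_dplus} and Claim~\ref{clm_size}.
So \eqref{eq_ind} holds if all vertices of the path have distance more than $h$ from~$T_j$.

Otherwise, let $x'$ be the first vertex of the path with $d(x',T_j)\le h$.
Take a shortest path from $x'$ to $T_j$, and let $z$ be its last vertex.
For an edge $e$ of this path, $d^+(e,T_j)$ is the distance of its first end from~$T_j$.
By Claim~\ref{clm_size}, the path has $w_j$-weight at most $\int_0^h8u^{-\alpha}\,du\le2\kappa h$.
Thus
\[\varphi_j(x)\le\kappa\,d(x,x')+2\kappa h+\varphi_j(z).\]
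By \eqref{eq_frozen} and the induction hypothesis,
\[\varphi_j(z)=\varphi_{j-1}(z)\le\varphi_{j-1}(y)+\kappa\bigl(h+d(x',y)\bigr)+3j\kappa h .\]
Since $\varphi_{j-1}\le\varphi_j$, this proves \eqref{eq_ind}.

For $x\ne y$ choose $h=d(x,y)/L$.
Then \eqref{eq_ind} gives $\varphi_j(x)-\varphi_j(y)\le4\kappa\,d(x,y)=32L^\alpha d(x,y)^{1-\alpha}$, and $L^\alpha\le 2$.
\end{proof}

For a vertex $v$ outside $T_s$ let $\gamma_s(v)$ be the part of its root path from $v$ to the first vertex in~$T_s$.
All edges of $\gamma_s(v)$ have level greater than~$s$.

\begin{lem}\label{lem_excess}
For every vertex $v$ outside $T_s$ we have
\[\sum_{e\in\gamma_s(v)}\bigl(w(e)-w_{s-1}(e)\bigr)\le128\,d(v,T_s)^{1-\alpha}.\]
\end{lem}

\begin{proof}
Let $\gamma:=\gamma_s(v)$, let $u$ be its last vertex, and let $z$ be a vertex of $T_s$ closest to~$v$.
We have $\varphi(v)=w(\gamma)+\varphi(u)$ and $\varphi_{s-1}(v)\le w_{s-1}(\gamma)+\varphi_{s-1}(u)$.
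By \eqref{eq_frozen}, the functions $\varphi$ and $\varphi_{s-1}$ agree at $u$ and at~$z$.
Hence
\[w(\gamma)-w_{s-1}(\gamma)\le\varphi(v)-\varphi_{s-1}(v)=\bigl(\varphi(v)-\varphi(z)\bigr)+\bigl(\varphi_{s-1}(z)-\varphi_{s-1}(v)\bigr).\]
Apply Lemma~\ref{lem_holder} to both differences.
\end{proof}

Put $\Lambda:=2^{13}L$.
Since $p\le\frac12$ and $L^p=2$, we have $\Lambda^\alpha\le\Lambda^p\lesssim1$.

\begin{lem}\label{lem_crude}
For every vertex $v$ outside $T_s$ we have $\ell(\gamma_s(v))\le\Lambda\,d(v,T_s)$.
Furthermore, $\ell(\gamma_0(v))\le2^{10}d(v,r)$ for every $v\neq r$.
\end{lem}

\begin{proof}
Let $\gamma:=\gamma_s(v)$ and $\delta:=d(v,T_s)$, so that $\delta\le\ell(\gamma)$.
An edge $e\in\gamma$ of level $j$ satisfies $d^+(e,T_{j-1})\le\delta+\ell(\gamma)\le2\ell(\gamma)$.
By Claim~\ref{clm_size},
\begin{equation}\label{eq_wlow}
w(\gamma)\ge\tfrac12\,\ell(\gamma)^{1-\alpha}.
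\end{equation}
Claim~\ref{clm_growth} and Lemma~\ref{lem_excess} give $w(\gamma)\le256L\delta^{1-\alpha}$.
As $\frac1{1-\alpha}\le\min\{\frac43,1+p\}$, it follows that
\[\ell(\gamma)/\delta\le(512L)^{1/(1-\alpha)}\le2^{12}L^{1+p}=\Lambda .\]
For $s=0$ we have $w(\gamma)=\varphi(v)\le64\delta^{1-\alpha}$ by Lemma~\ref{lem_holder}.
Then \eqref{eq_wlow} gives $\ell(\gamma)/\delta\le128^{4/3}\le2^{10}$.
\end{proof}

Lemma~\ref{lem_crude} loses a factor of order $L$ in every step, which would lead to stretch $O(k\log^2n)$.
We now use it to prove a finer estimate, which is large only if many earlier steps took place nearby.
Let $\lambda_j(v)$ be the total length of the edges of level $j$ on the root path of~$v$.

\begin{lem}\label{lem_fine}
Let $v$ be a vertex with $\lambda_j(v)>0$ and with history $P_0,\dots,P_j$.
Let $\delta:=d(v,T_{j-1})$ and let $x$ be a point of $G$ with $d(x,v)\le\delta/2$.
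Put $a_i:=d(x,P_i)$ and $\mu:=\min_{i<j}a_i$.
Then the following statements hold.
\begin{enumerate}[{\em (i)}]
\item $a_j\le4\Lambda\mu$.
\item For every $s<j$ with $a_s\le2\mu$ we have
\[\frac{\lambda_j(v)}{\delta}\lesssim\frac1p\cdot\frac{\sum_{i<j}a_i^{-p}}{\sum_{s\le i<j}a_i^{-p}} .\]
\end{enumerate}
\end{lem}

\begin{proof}
By Claim~\ref{clm_size} we have $\delta/2\le\mu\le3\delta/2$.
Let $\gamma:=\gamma_{j-1}(v)$ and $\lambda:=\lambda_j(v)$.
Apart from its last vertex, $\gamma$ lies in the domain of step $j$ that contains~$v$.
So all its edges have the history $P_0,\dots,P_j$.
Its edges of level $j$ form a final segment of length~$\lambda$, and their children lie in~$P_j$.
Since $\ell(\gamma)\le\Lambda\delta$ by Lemma~\ref{lem_crude}, we obtain $a_j\le2\Lambda\delta\le4\Lambda\mu$.
This is~(i).

For (ii), let $q:=\sum_{s\le i<j}a_i^{-p}\big/\sum_{i<j}a_i^{-p}$.
As $pq\le1$, we may assume $\lambda\ge\delta$.
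Let $F$ be the set of those edges of level $j$ on $\gamma$ whose child $y$ satisfies $\ell(\gamma_{j-1}(y))\ge\lambda/2$.
Their total length is at least $\lambda/2$.

Let $e\in F$ have child $y$ and let $i<j$.
By \eqref{eq_dplus} and Lemma~\ref{lem_crude}, applied to~$y$,
\[d^+(e,P_i)\ge d(y,T_{j-1})\ge\frac{\lambda}{2\Lambda}\ge\frac\delta{2\Lambda}.\]
The same lower bound holds for~$a_i$.
Moreover, \eqref{eq_dplus} gives
\[|d^+(e,P_i)-a_i|\le\ell(\gamma)+\delta/2\le2\Lambda\delta .\]
So $d^+(e,P_i)$ and $a_i$ differ by a factor of at most $5\Lambda^2$, and their $p$-th powers differ by at most an absolute constant factor.
Consequently,
\[\frac{Z_{j-1}(e)-Z_{s-1}(e)}{Z_{j-1}(e)}\gtrsim q .\]
We also have $d^+(e,T_{j-1})\le\delta+\ell(\gamma)\le2\Lambda\delta$, so $w(e)\gtrsim\ell(e)\delta^{-\alpha}$ by Claim~\ref{clm_size}.
Now Claim~\ref{clm_growth} yields
\[\sum_{e\in F}\bigl(w(e)-w_{s-1}(e)\bigr)\gtrsim pq\,\lambda\,\delta^{-\alpha}.\]

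The set $F$ lies on $\gamma_s(v)$, all terms of the sum in Lemma~\ref{lem_excess} are non-negative, and $d(v,T_s)\le a_s+\delta/2\le4\delta$.
Hence that lemma bounds the left-hand side by $128(4\delta)^{1-\alpha}$.
Thus $\lambda\lesssim\delta/(pq)$.
\end{proof}

\section{Universality of the spanning tree}\label{sec_main}

The quotient in Lemma~\ref{lem_fine}\,(ii) can be of order $L$ in a single step.
The next lemma shows that it is small on average over the steps.
We keep the constants $L$, $p$ and $\Lambda$.

\begin{lem}\label{lem_sum}
Let $a_0,\dots,a_m$ be positive numbers with $m\le L$, and put $\mu_j:=\min_{i<j}a_i$.
Let $J\sub\{1,\dots,m\}$ be such that $a_j\le4\Lambda\mu_j$ for all $j\in J$.
Then there are indices $s(j)<j$ with $a_{s(j)}\le2\mu_j$, for $j\in J$, such that
\[\sum_{j\in J}\frac{\sum_{i<j}a_i^{-p}}{\sum_{s(j)\le i<j}a_i^{-p}}\lesssim L\log^2L .\]
\end{lem}

\begin{proof}
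For an integer $b$ let $J_b:=\{j\in J\mid 2^{b-1}<\mu_j\le2^b\}$.
For $j\in J_b$ let $s(j)$ be the least index $s$ with $a_s\le2^b$.
This index is the same for all $j\in J_b$, is smaller than all of them, and satisfies $a_{s(j)}\le2\mu_j$.

Let $j$ be the $u$-th smallest element of~$J_b$.
Its denominator contains the term for $s(j)$ and the terms for the $u-1$ smaller elements of~$J_b$.
Each of these $u$ terms is at least $(4\Lambda2^b)^{-p}\gtrsim2^{-bp}$.
Its numerator only involves indices $i$ with $a_i>2^{b-1}$.
Since $\sum_{u\le L}1/u\lesssim\log L$, the contribution of $J_b$ is at most a constant times
\[\log L\sum_{i:\ a_i>2^{b-1}}(2^b/a_i)^p .\]
For fixed $i$, summing over $b$ gives a geometric series:
\[\sum_{b:\ 2^b<2a_i}(2^b/a_i)^p\le\frac{2^p}{1-2^{-p}}\lesssim\frac1p=\log L .\]
There are at most $L+1$ indices $i$, so the lemma follows.
\end{proof}

We prove the main result first for $k$-separable graphs and then apply it to the classes of Section~\ref{sec_sep}.

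\subsection{The case: separable graphs}

\begin{thm}\label{thm_main}
Let $G$ be a $k$-separable graph with $n\ge8$ vertices, positive edge lengths and root~$r$.
Then $G$ has a spanning tree $T$ with the following properties.
\begin{enumerate}[{\em (i)}]
\item The root path of every vertex $v$ has length at most $2^{10}d(v,r)$.
\item For all terminals $v_1,\dots,v_N$, every routing $\mathcal R$ of them and every concave non-decreasing $f$ with $f(0)=0$, the routing $\mathcal T$ along the root paths of $T$ satisfies
\[\cost_f(\mathcal T)\lesssim k\log n\,(\log\log n)^3\cdot\cost_f(\mathcal R).\]
\item The stretch of $T$ is $O(k\log n\,(\log\log n)^3)$.
\end{enumerate}
For fixed $k$ and rational lengths, $T$ can be computed in polynomial time.
\end{thm}

\begin{proof}
Let $T$ be the tree of Section~\ref{sec_con}.
Statement (i) is part of Lemma~\ref{lem_crude}.
Statement (iii) follows from (ii) with $f(t)=\min\{t,1\}$, by routing the terminals inside an optimal Steiner tree.
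For the computation, the separating root paths can be found by trying all $k$-tuples of vertices.
Assertion (\ref{it_free}) prescribes the weights only up to a factor $2^{1/L}$, so they can be chosen as rationals of polynomial size.
Everything else consists of shortest path computations.

It remains to prove (ii).
Let $D$ be a domain of step~$j$.
Rank the indices $a$ with $v_a\in D$ and $\lambda_j(v_a)>0$ by decreasing $\lambda_j(v_a)$, breaking ties arbitrarily.
If $a$ has rank $u$, put $g_{a,j}:=f(u)-f(u-1)$.
Sums over pairs $(a,j)$ below run over those with $\lambda_j(v_a)>0$.

By (\ref{it_sep}), the edges of level $j$ with child in $D$ are covered by at most $k$ paths of $T$, each running from a vertex of $D$ to its first vertex in~$T_{j-1}$.
Consider an inner point of an edge on one of these paths, at distance $t$ along the path from its end in~$T_{j-1}$.
A terminal $v_a$ whose root path passes through this point lies in $D$ and has $\lambda_j(v_a)\ge t$.
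So these edges contribute at most
\[k\int_0^\infty f\bigl(|\{a\mid v_a\in D,\ \lambda_j(v_a)\ge t\}|\bigr)\,dt=k\sum_{a:\ v_a\in D}g_{a,j}\lambda_j(v_a)\]
to $\cost_f(\mathcal T)$.

Let $\delta_{a,j}:=d(v_a,T_{j-1})$.
The path $R_a$ of $\mathcal R$ ends in $r$, so its length is at least $\delta_{a,j}$.
Let $I_{a,j}$ be its initial segment of length $\delta_{a,j}/2$.
Summing over all domains and integrating with respect to length, we obtain
\begin{equation}\label{eq_charge}
\cost_f(\mathcal T)\le k\sum_{(a,j)}g_{a,j}\lambda_j(v_a)
=2k\int_G\ \sum_{(a,j):\ x\in I_{a,j}}g_{a,j}\,\frac{\lambda_j(v_a)}{\delta_{a,j}}\ dx .
\end{equation}

Fix an inner point $x$ of an edge $e$, and let $N_e$ be the number of paths of $\mathcal R$ through~$e$.
Let $J$ be the set of those $j$ for which $x\in I_{a,j}$ for some~$a$.
We may assume that $J$ is non-empty.
If $x\in I_{a,j}$, then $R_a$ avoids $T_{j-1}$ up to and including the first end of~$e$.
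So $e$ has an end in the domain of step $j$ that contains~$v_a$.
This has two consequences.

First, for fixed $j$, all terminals $v_a$ with $x\in I_{a,j}$ lie in the same domain and hence have distinct ranks.
There are at most $N_e$ of them, so the concavity of $f$ gives
\begin{equation}\label{eq_ranks}
\sum_{a:\ x\in I_{a,j}}g_{a,j}\le f(N_e).
\end{equation}

Second, let $P_0,\dots,P_m$ be the history of $e$, where $m=\max J$.
Whenever $x\in I_{a,j}$, the history of $v_a$ up to step $j$ is $P_0,\dots,P_j$, and $d(x,v_a)\le\delta_{a,j}/2$.
Thus Lemma~\ref{lem_fine} applies to $v_a$ and $x$ with the positive numbers $a_i:=d(x,P_i)$, which do not depend on the terminal.
By its part (i), these numbers and the set $J$ satisfy the assumptions of Lemma~\ref{lem_sum}.
Choose the indices $s(j)$ from that lemma.
By \eqref{eq_ranks} and Lemma~\ref{lem_fine}\,(ii), the integrand of \eqref{eq_charge} at $x$ is at most a constant times
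\[\frac{f(N_e)}p\sum_{j\in J}\frac{\sum_{i<j}a_i^{-p}}{\sum_{s(j)\le i<j}a_i^{-p}}\lesssim f(N_e)\,L\log^3L .\]
Integration gives $\cost_f(\mathcal T)\lesssim kL\log^3L\cdot\cost_f(\mathcal R)$, which is~(ii).
\end{proof}

\subsection{The case: bounded genus or tree-width}

Theorem~\ref{thm_main} and Propositions~\ref{prop_tw} and~\ref{prop_genus} give the result announced in the introduction.

\begin{thm}\label{thm_classes}
Let $G$ be a connected graph with $n\ge8$ vertices, positive edge lengths and a given root.
Then $G$ has a spanning tree whose root paths are shortest up to the factor $2^{10}$ and whose stretch is
\begin{enumerate}[{\em (i)}]
\item $O(\log n\,(\log\log n)^3)$ if $G$ is planar;
\item $O((g+1)\log n\,(\log\log n)^3)$ if $G$ has Euler genus at most $g$;
\item $O(t\log n\,(\log\log n)^3)$ if $G$ has tree-width at most $t$.\qed
\end{enumerate}
\end{thm}

\section{A lower bound for the stretch}\label{sec_lower}

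The following bound is not new.
It follows from the lower bound of Imase and Waxman~\cite{IW} for online Steiner trees, as observed in~\cite{JLNRS}.
The direct proof below shows that it applies to all three classes of Theorem~\ref{thm_classes}, provided that $t\ge2$.

Let $G_0$ be a single edge of length $1$, whose ends are called \emph{poles}.
The graph $G_m$ consists of two \emph{sides} that share only the poles.
Each side is formed by two copies of $G_{m-1}$, scaled by $\frac12$ and joined in series.
For $m\ge1$ the graph $G_m$ is planar, has tree-width $2$, and has at most $4^m$ vertices.
We take a pole as its root.

\begin{prop}
Every spanning tree $T$ of $G_m$ has stretch at least $m/2+1$.
\end{prop}

\begin{proof}
Consider one of the copies $H$ of $G_i$ that occur in the construction of $G_m$, and let $\sigma$ be the distance between its poles.
Call $H$ \emph{joined} if $T$ contains a path in $H$ between its poles.
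We show by induction on $i$ that $H$ contains a path $Q$ of length $\sigma$ between its poles with the following property.
Whenever $S\supseteq V(Q)\cup\{r\}$, the part of $T[S]$ in $H$ has length at least $\sigma i/2$, and at least $\sigma(i/2+1)$ if $H$ is joined.

This is clear for $i=0$.
For $i\ge1$ choose a side of $H$ that does not contain the path of $T$ between the poles.
The path in $T$ from the middle vertex of this side to a pole of $H$ shows that at least one of the two copies of $G_{i-1}$ on this side is joined.
Let $Q$ be the union of the paths given by induction for these two copies.
Then the chosen side contributes at least
\[\frac\sigma2\Bigl(\frac{i-1}2+\frac{i-1}2+1\Bigr)=\frac{\sigma i}2 .\]
If $H$ is joined, the other side contributes at least $\sigma$ more.

Since $G_m$ itself is joined, we obtain a path $Q$ of length $1$ through the root with $\ell(T[V(Q)])\ge m/2+1$.
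\end{proof}

So the least stretch that can be guaranteed in planar graphs, in graphs of any fixed genus, or in graphs of any fixed tree-width at least~$2$, lies between $\Omega(\log n)$ and $O(\log n\,(\log\log n)^3)$.
In each of these classes it is therefore $(\log n)^{1+o(1)}$.

\end{document}
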